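\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[The Han--Zhao bounds for Hamilton cycles]{A short proof of the Han--Zhao bounds for Hamilton cycles in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Zhao proved lower bounds on the minimum $d$-degree that forces a Hamilton $\ell$-cycle in a $k$-uniform hypergraph, for all $1\le d\le \ell<k$, and thereby refuted a conjecture of R\"odl and Ruci\'nski. We keep their construction and give a simpler proof of these bounds. Averaging over runs of $\ell+1$ consecutive vertices, instead of over edges, leaves no conditions on the parameters to verify. The constant for tight cycles comes from the single inequality $a^i/i!\le a^a/a!$.
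\end{abstract}

\maketitle

\section{Introduction}

By Dirac's theorem \cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in a graph of order $n\ge 3$. This note concerns lower bounds for the corresponding thresholds in hypergraphs; for background see the surveys \cite{KO14, RR}.

A \emph{$k$-graph} $H$ is a family of $k$-subsets, called \emph{edges}, of a vertex set $V$. For $1\le d<k$, its \emph{minimum $d$-degree} $\delta_d(H)$ is the largest $m$ such that every $d$-subset of $V$ lies in at least $m$ edges. Let $1\le \ell<k$, and let $n=|V|\ge 2k$ be a multiple of $k-\ell$. A \emph{Hamilton $\ell$-cycle} on $V$ is obtained by ordering $V$ cyclically and starting an edge of $k$ consecutive vertices at every $(k-\ell)$th vertex. It is \emph{tight} if $\ell=k-1$. Let $h_d^\ell(k,n)$ be the least integer $h$ for which $\delta_d(H)\ge h$ forces a Hamilton $\ell$-cycle in an $n$-vertex $k$-graph $H$, and put $h_d(k,n)=h_d^{k-1}(k,n)$. For $k\mid n$, let $m_d(k,n)$ be the analogous threshold for perfect matchings. Asymptotic notation refers to $n\to\infty$ with $k$ fixed.

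R\"odl and Ruci\'nski \cite[Conjecture 2.18]{RR} conjectured that $h_d(k,n)=m_d(k,n)+o(n^{k-d})$. The matching threshold was in turn conjectured \cite{HPS, KO09} to be
\begin{equation}\label{eq:mat}
m_d(k,n)=\left(\max\left\{\frac12,\ 1-\Big(1-\frac1k\Big)^{k-d}\right\}+o(1)\right)\binom{n}{k-d},
\end{equation}
and K\"uhn and Osthus \cite[Conjecture 5.3]{KO14} proposed the right-hand side, with $d=1$, as the value of $h_1(k,n)$. Han and Zhao \cite[Theorems 1.4 and 1.5]{HZ} proved the next two theorems, the first of which refutes both conjectures on $h_d(k,n)$.

\begin{theorem}[Han--Zhao]\label{thm:tight}
If $1\le d<k$ and $t=k-d$, then
\[
h_d(k,n)\ge \big(1-f(t)+o(1)\big)\binom nt,
\qquad\text{where}\quad
f(t)=\binom t{\lfloor t/2\rfloor}\frac{\lceil t/2\rceil^{\lceil t/2\rceil}(\lfloor t/2\rfloor+1)^{\lfloor t/2\rfloor}}{(t+1)^t}.
\]
\end{theorem}

\begin{theorem}[Han--Zhao]\label{thm:ell}
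If $1\le d\le \ell<k$ and $t=k-d$, then
\[
h_d^\ell(k,n)\ge \big(1-b_{t,k-\ell}\,2^{-t}+o(1)\big)\binom nt,
\]
where $b_{t,k-\ell}$ is the maximum sum of $k-\ell$ consecutive terms of the sequence $\binom t0,\dots,\binom tt$.
\end{theorem}

We have $f(2)=4/9$, $f(3)=3/8$ and $f(4)=216/625$. The general consequences, from \cite[Corollary 1.6]{HZ} and its proof, are as follows.

\begin{corollary}[Han--Zhao]\label{cor}
Let $1\le d<k$ and $t=k-d$. For large $n$ we have $h_d(k,n)>\big(1-(3t/2+1)^{-1/2}\big)\binom nt$. If $k\ge4$ and $t\ge2$, then $h_d(k,n)$ exceeds the right-hand side of \eqref{eq:mat} by $\Omega(n^t)$.
\end{corollary}

So for $k\ge4$ the K\"uhn--Osthus conjecture fails, and the R\"odl--Ruci\'nski conjecture fails for each $d\le k-2$ for which \eqref{eq:mat} holds, for instance when $d\ge k/2$ \cite{Pik}. Theorem~\ref{thm:tight} is now known to be sharp for $t=1$ \cite{RRS}, for $t=2$ \cite{LS, PRRS}, for $t=3$ \cite{LSV}, and for odd $t$ with $k\ge t(1+2f(t))$ \cite{LWZZ}. Lang and Sanhueza-Matamala \cite[Conjecture 11.2]{LS} conjecture that it is always sharp.

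\medskip
We prove the three statements in the next section. The hypergraphs are those of Han and Zhao, which extend an example of Katona and Kierstead \cite{KK}: one splits $V$ into parts $X$ and $Y$ and deletes the $k$-sets $e$ for which $|e\cap X|$ lies in a suitable interval. The idea of combining an average with the slow variation of $|e\cap X|$ along a cycle is also taken from \cite{HZ}, and the case $\ell=k-1$ of Proposition~\ref{prop:window} is just that argument. The later accounts that we know of outline the same argument \cite[Section 11]{LS} or quote it \cite{LWZZ}. Our proof differs in the following respects.

\begin{itemize}
\item \emph{The degree estimate.} In \cite{HZ}, the minimum degree for Theorem~\ref{thm:tight} is expressed through a maximum of binomial probabilities over a range of indices. The mode of the distribution is then found, and an auxiliary fact places it in that range. We instead bound the choices in $X$ and the choices in $Y$ separately, ignoring that their numbers add up to $t$. This takes one line and gives the same constant. It also writes $f(t)$ as a product, which replaces the numerical checks for $t=2,3,4$ in the proof of the corollary.

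\item \emph{The obstruction.} In \cite{HZ}, the average is taken over the edges of the cycle, which cover a vertex either $\lfloor k/(k-\ell)\rfloor$ or $\lceil k/(k-\ell)\rceil$ times. The result is a two-sided condition on $|X|$ involving both numbers, and it has to be verified for each theorem. We average over the runs of $\ell+1$ consecutive vertices. These cover all vertices equally often, and each lies in an edge. Hence every $X$ works, and general $\ell$ is as easy as $\ell=k-1$.
\end{itemize}

\section{The proofs}

Our one proposition tells us which $k$-sets to delete.

\begin{proposition}\label{prop:window}
Let $X$ be any subset of the $n$-set $V$, and let $j=\lfloor(\ell+1)|X|/n\rfloor$. Then every Hamilton $\ell$-cycle on $V$ has an edge $e$ with
\begin{equation}\label{eq:bad}
j\le |e\cap X|\le j+k-\ell-1.
\end{equation}
\end{proposition}

\begin{proof}
Slide a window of $\ell+1$ consecutive vertices around the cycle, one vertex at a time. The number of vertices of $X$ in the window has average $(\ell+1)|X|/n\in[j,j+1)$, so it is at most $j$ somewhere and at least $j$ somewhere. It changes by at most one in each step, so some window $W$ has $|W\cap X|=j$. Some edge starts between $0$ and $k-\ell-1$ places before the first vertex of $W$. This edge consists of $W$ and $k-\ell-1$ further vertices, so it satisfies \eqref{eq:bad}.
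\end{proof}

Let $H_X$ be the $k$-graph on $V$ whose non-edges are exactly the $k$-sets satisfying \eqref{eq:bad}. It has no Hamilton $\ell$-cycle, so $h_d^\ell(k,n)>\delta_d(H_X)$ for every $X\subseteq V$.

For a positive integer $a$, put $g(a)=a^a/a!$. For every integer $i\ge0$,
\begin{equation}\label{eq:g}
\frac{a^i}{i!}=\frac a1\cdot\frac a2\cdots\frac ai\le g(a),
\end{equation}
because $g(a)$ is the product of all the fractions $a/1,a/2,\dots$ that are at least $1$.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $p=\lceil t/2\rceil$, $q=\lfloor t/2\rfloor+1$ and $N=\lceil n/(t+1)\rceil$. As $p+q=t+1$, we can split $V$ into parts $X$ and $Y$ with $|X|\le pN$ and $|Y|\le qN$. Take $H_X$ with $\ell=k-1$, so that its non-edges are the $k$-sets with exactly $j$ vertices in $X$.

To extend a $d$-set $S$ to a non-edge, we must add $i=j-|S\cap X|$ vertices of $X$ and $t-i$ vertices of $Y$. This requires $0\le i\le t$, and by \eqref{eq:g} the number of ways to do it is at most
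\[
\frac{(pN)^i}{i!}\cdot\frac{(qN)^{t-i}}{(t-i)!}\le g(p)g(q)N^t.
\]
Therefore
\[
h_d(k,n)>\binom{n-d}{t}-g(p)g(q)N^t=\left(1-\frac{t!\,g(p)g(q)}{(t+1)^t}+o(1)\right)\binom nt.
\]
Since $g(q)=q^{q-1}/(q-1)!$, the last fraction is $f(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ell}]
Split $V$ into parts $X$ and $Y$ of size at most $N=\lceil n/2\rceil$. To extend a given $d$-set to a non-edge of $H_X$, we must add $i$ vertices of $X$ and $t-i$ vertices of $Y$, where \eqref{eq:bad} confines $i$ to at most $k-\ell$ consecutive values in $\{0,\dots,t\}$. Each $i$ allows at most $\frac{N^i}{i!}\cdot\frac{N^{t-i}}{(t-i)!}=\binom ti\frac{N^t}{t!}$ choices. Therefore
\[
h_d^\ell(k,n)>\binom{n-d}{t}-b_{t,k-\ell}\frac{N^t}{t!}=\big(1-b_{t,k-\ell}\,2^{-t}+o(1)\big)\binom nt.\qedhere
\]
\end{proof}

Both theorems are now proved. For the corollary we keep $p$ and $q$ as above. Since $g(t+1)=(t+1)^t/t!$, the proof of Theorem~\ref{thm:tight} shows that
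\[
f(t)=\frac{g(p)g(q)}{g(t+1)}.
\]

\begin{proof}[Proof of Corollary~\ref{cor}]
We use Stirling's formula in the form $a!=\sqrt{2\pi a}\,(a/e)^ae^{\theta_a}$ with $\frac1{12a+1}<\theta_a<\frac1{12a}$ for all integers $a\ge1$ \cite{Robbins}. It gives $\theta_{t+1}<\theta_p+\theta_q$, and hence
\[
f(t)^{-2}>\frac\pi2\cdot\frac{4pq}{t+1}>\frac32\Big(t+\frac23\Big)=\frac{3t}2+1,
\]
as $4pq/(t+1)$ is $t+1$ for odd $t$ and $t+1-1/(t+1)$ for even $t$. The first assertion now follows from Theorem~\ref{thm:tight}.

For the second, let $k\ge4$ and $t\ge2$. The ratios $r_a=g(a+1)/g(a)=(1+1/a)^a$ increase strictly with $a$, so
\[
g(p)=r_1\cdots r_{p-1}\le r_q\cdots r_{t-1}=\frac{g(t)}{g(q)},
\]
where both products have $p-1$ factors. Consequently
\[
f(t)\le\frac1{r_t}=\Big(1-\frac1{t+1}\Big)^t\le\Big(1-\frac1k\Big)^t.
\]
The first inequality is strict if $t\ge3$, and the second is strict if $t=2$. Also $1/r_t<1/r_1=1/2$. Thus $f(t)<\min\{1/2,(1-1/k)^t\}$, and Theorem~\ref{thm:tight} completes the proof.
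\end{proof}

\end{document}
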